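\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\su}{\mathsf{u}}
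\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gup}{\mathrm{G}^{\mathrm{up}}}
\newcommand{\Glow}{\mathrm{G}^{\mathrm{low}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eqq}{\equiv_q}

\title[Imaginary elements and involutions]{Stable imaginary elements and two involutions of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Park that produces stable imaginary elements of the dual canonical basis. We show that these elements are fixed by Lusztig's involution and by Kashiwara's involution. Their stability under the quantum twist is then immediate, and the fact that they are imaginary follows by evaluating one inner product at $q=0$. The proof is the same in all symmetrizable types and uses no categorification. It also gives the one-parameter families of Lee and Park in finite type.
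\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U_q(\g)$ be the quantum group of a symmetrizable Kac--Moody algebra $\g$, and let $\{\Gup(b)\mid b\in B(\infty)\}$ be the \emph{upper global basis}, or \emph{dual canonical basis}, of its negative half. A member of this basis is \emph{real} if its square is again a member up to a power of $q$, and \emph{imaginary} otherwise. The first imaginary elements were found by Leclerc \cite{Lec03}, by computer, in types $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$. In each of his five examples the square is a power of $q$ times the sum of two basis elements, one of which is $q$-central.

In \cite{LP26}, Lee and Park connected these examples with the \emph{quantum twist automorphism} $\eta_x$ of Kimura and Oya \cite{KO21}, where $x$ is an element of the Weyl group. They call a crystal element \emph{stable imaginary} if it is not frozen and the twist fixes it up to a frozen factor. Their main theorem \cite[Theorem 5.4]{LP26} gives conditions under which the midpoint of certain strings joining two extremal elements of a highest weight crystal $B(\La)$ is stable imaginary. From it they obtain one-parameter families in finite type, which include Leclerc's examples. Their proof takes place in the module categories of quiver Hecke algebras. It uses R-matrix invariants, normal sequences and generalized determinantial modules to construct a surjection from a convolution square, and then uses the categorification of the twist by duality in a localized category. That the corresponding basis elements are imaginary is a separate result, proved in non-symmetric type by means of bosonic extensions \cite[Lemma 4.2, Appendix A]{LP26}.

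In this paper, we prove the theorem of Lee and Park, together with the imaginarity of its elements, by a direct argument in the highest weight module $V(\La)$ (Theorem \ref{Thm: main}). One of their hypotheses turns out to be unnecessary (Remark \ref{Rem: compare}). The families in finite type follow by inspecting a table of weights (Proposition \ref{Prop: families}). No result of \cite{LP26} is used.

The key point is that the crystal element $b$ in question is fixed by two involutions: Lusztig's involution $\omega$, which turns a finite highest weight crystal upside down, and Kashiwara's involution $*$ of $B(\infty)$. Write $X=\Gup(b)$, and let $N$ be the frozen element attached to $\La$. The two symmetries give
\[
\eta_x(X)\in q^{\Z}N^{-1}X
\qquad\text{and}\qquad
\bigl(N,\;q^{(\wt X,\wt X)/2}X^2\bigr)_\infty\Big|_{q=0}=1,
\]
where $(\ ,\ )_\infty$ is Kashiwara's bilinear form (Proposition \ref{Prop: fixed}). The first formula is the stability. Since the basis is orthonormal at $q=0$, the second shows that if $X$ were real, then $X^2$ would be proportional to $N$. A comparison of the values of $\ep_j^*$ rules this out.

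Several ingredients come from earlier work. The elements themselves, the choice of $N$, and the final comparison of $\ep_j^*$ are due to Lee and Park. The action of $\omega$ on matrix coefficients is well known; see \cite[Section 4]{CMM04}, the study of the twist in finite type in \cite[Section 8]{KO21}, and, for determinantial modules, \cite[Lemma 2.23]{KKOP23}. Testing membership in a global basis with the bilinear form goes back to Kashiwara \cite{K91} and Lusztig \cite{Lus93}. R\"ohrich \cite{Roh26} has computed this form on monomials attached to Leclerc's examples and their multiples, in order to study tight monomials and the quantum Frobenius morphism. Combinatorial descriptions of the twist on crystals, which we do not need, are developed in \cite{JP25,Jung26}.

Section \ref{Sec: prelim} lists the facts that we quote. Section \ref{Sec: main} proves the main theorem, and Section \ref{Sec: finite} treats the finite types.

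\medskip
\textbf{Convention}. We write $\A$ for the ring of rational functions in $\Q(q)$ that are regular at $q=0$, and $Y\eqq Y'$ if $Y\in q^{\Z}Y'$. Crystal operators send $0$ to $0$, and $\Gup(0)=0$.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Global bases}
Let $I$ be the index set of $\g$. We use the usual notation $\al_i$, $h_i$, $\La_i$ for the simple roots, simple coroots and fundamental weights, $\mathsf P_+$ for the set of dominant weights, and $W=\ang{s_i\mid i\in I}$ for the Weyl group. The invariant form on weights satisfies $(\al_i,\al_i)\in2\Z_{>0}$. Let $e_i$, $f_i$, $q^h$ be the generators of $U_q(\g)$ over $\Q(q)$, and set $q_i=q^{(\al_i,\al_i)/2}$ and $t_i=q_i^{h_i}$. A superscript $(n)$ on an operator indexed by $i$ denotes the divided power with respect to $q_i$.

The negative half $U^-$ is a domain. Let $y\mapsto y^*$ be its anti-involution fixing all $f_i$. Define linear operators $\partial_i^*$ on $U^-$ by $\partial_i^*(f_j)=\delta_{ij}$ and
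\begin{equation}\label{Eq: Leibniz}
\partial_i^*(yy')=q^{(\al_i,\wt y')}\,\partial_i^*(y)\,y'+y\,\partial_i^*(y')
\end{equation}
for homogeneous $y,y'$, and set $\partial_i=*\circ\partial_i^*\circ*$. Kashiwara's form $(\ ,\ )_\infty$ on $U^-$ is symmetric, non-degenerate and $*$-invariant, and it satisfies
\[
(1,1)_\infty=1,\qquad (f_iy,y')_\infty=(y,\partial_iy')_\infty,\qquad (yf_i,y')_\infty=(y,\partial_i^*y')_\infty .
\]
We use it to identify $U^-$ with its graded dual $A_q(\n)$. Let $\{\Glow(b)\mid b\in B(\infty)\}$ be the lower global basis and $\{\Gup(b)\}$ its dual basis, and let $\one\in B(\infty)$ be the highest weight element. We need four standard properties.

\begin{enumerate}[label=\rm(G\arabic*),ref=\rm(G\arabic*)]
\item\label{G1} There is an involution $*$ of $B(\infty)$ such that $\Gup(b)^*=\Gup(*b)$ \cite[Theorem 2.1.1]{K93A}. Conjugating $\te_i$, $\tf_i$, $\ep_i$ by it gives $\te_i^*$, $\tf_i^*$, $\ep_i^*$.

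\item\label{G2} We have $(\Glow(b),\Glow(c))_\infty\in\delta_{bc}+q\A$ \cite[Proposition 5.1.2]{K91}. Consequently
\[
\Gup(b)\in\Glow(b)+\sum_cq\A\,\Glow(c)\quad\text{and}\quad(\Gup(b),\Gup(c))_\infty\in\delta_{bc}+q\A .
\]

\item\label{G3} We have $\partial_i^{(n)}\Gup(b)=\Gup(\te_i^{\,n}b)$ for all $n\ge\ep_i(b)$ \cite[Section 5]{K93}, \cite[Section 3]{Kim12}. In particular, $\ep_i(b)$ is the largest $n$ with $\partial_i^n\Gup(b)\ne0$. By \ref{G1}, the same holds for $\partial_i^*$, $\te_i^*$, $\ep_i^*$.

\item\label{G4} The dual bar involution $\sigma$ fixes every $\Gup(b)$ and satisfies $\sigma(qy)=q^{-1}\sigma(y)$ and $\sigma(yy')=q^{(\wt y,\wt y')}\sigma(y')\sigma(y)$ \cite[Section 3]{Kim12}. Hence, if $X=\Gup(b)$ is real, then $q^{(\wt X,\wt X)/2}X^2$ itself belongs to the upper global basis.
\end{enumerate}

\subsection{Highest weight modules}
For $\La\in\mathsf P_+$, let $V(\La)$ be the irreducible module with highest weight vector $\su_\La$. The vector $\Glow_\La(b):=\Glow(b)\su_\La$ is nonzero exactly when $b$ lies in the highest weight crystal $B(\La)$, regarded as a subset of $B(\infty)$. These nonzero vectors form the lower global basis of $V(\La)$, and the inclusion $B(\La)\subset B(\infty)$ commutes with all $\te_i$ \cite{K91}.

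Let $(\ ,\ )_\La$ be the symmetric form on $V(\La)$ such that $(\su_\La,\su_\La)_\La=1$ and $e_i$ is adjoint to $f_i$, and let $\{\Gup_\La(b)\}$ be the basis dual to $\{\Glow_\La(b)\}$. If $\Glow_\La(b)$ and $\Glow_\La(c)$ have weight $\mu$, then
\begin{equation}\label{Eq: orth}
q^{d(\mu)}\bigl(\Glow_\La(b),\Glow_\La(c)\bigr)_\La\in\delta_{bc}+q\A,
\qquad\text{where } d(\mu):=\frac{(\La,\La)-(\mu,\mu)}2 .
\end{equation}
Indeed, multiplying $(\ ,\ )_\La$ by $q^{d(\mu)}$ on each weight space gives the form for which $f_i$ is adjoint to $q_i^{-1}t_ie_i$, and for that form \eqref{Eq: orth} is \cite[Proposition 5.1.1]{K91}.

For $\mu\in W\La$, the crystal $B(\La)$ has a unique element $b_\mu$ of weight $\mu$. The \emph{extremal vector} $\su_\mu:=\Glow_\La(b_\mu)$ satisfies $(\su_\mu,\su_\mu)_\La=1$. If $n=\ang{h_i,\mu}\ge0$, then $e_i\su_\mu=0$, $f_i^{(n)}\su_\mu=\su_{s_i\mu}$ and $f_i\su_{s_i\mu}=0$.

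For $\xi,\xi'\in V(\La)$, define the \emph{matrix coefficient} $D_{\xi,\xi'}\in U^-$ by
\[
(D_{\xi,\xi'},y)_\infty=(\xi,y\xi')_\La\qquad\text{for all }y\in U^-,
\]
and write $D(\mu,\nu):=D_{\su_\mu,\su_\nu}$. The definition gives
\begin{equation}\label{Eq: D}
D_{\Gup_\La(b),\su_\La}=\Gup(b)\quad(b\in B(\La)),
\qquad
\partial_i^*D_{\xi,\xi'}=D_{\xi,f_i\xi'} .
\end{equation}
In particular, $D(\mu,\La)=\Gup(b_\mu)$, and by \ref{G3},
\begin{equation}\label{Eq: bound}
\ep_i^*(b)\le\ang{h_i,\La}\qquad\text{for all }b\in B(\La)\text{ and }i\in I .
\end{equation}

\subsection{Quantum twist automorphisms}
For $x\in W$, let $A_q(\n(x))\subset U^-$ be the quantum unipotent coordinate ring, and let $B(x)$ be the set of $b$ with $\Gup(b)\in A_q(\n(x))$. The basis elements $D(x\la,\la)$ with $\la\in\mathsf P_+$ are called \emph{frozen}. They are real, because $D(x\la,\la)^2\eqq D(2x\la,2\la)$ \cite[Section 6]{Kim12}. Inverting them gives an algebra $\widetilde A_q(\n(x))$, which we identify with the quantum unipotent cell by \cite[Theorem 4.13]{KO21}.

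The second part of the next theorem is the formula by which the twist is defined.

\begin{theorem}[{\cite[Proposition 3.46, Theorems 3.48 and 6.1]{KO21}}]\label{Thm: KO}
Let $x\in W$. There is an algebra automorphism $\eta_x$ of $\widetilde A_q(\n(x))$, permuting its upper global basis, such that the following hold for all $\La\in\mathsf P_+$ and all weight vectors $\xi\in V(\La)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $D_{\su_{x\La},\xi}\in A_q(\n(x))$.
\item If $D_{\xi,\su_\La}\in A_q(\n(x))$, then $\eta_x(D_{\xi,\su_\La})\eqq D(x\La,\La)^{-1}D_{\su_{x\La},\xi}$.
\end{enumerate}
\end{theorem}

Lee and Park write $\cD_x$ for the permutation of the localized crystal induced by $\eta_x^{-1}$. In terms of basis elements, their definition reads as follows.

\begin{definition}[{\cite[Definition 4.3]{LP26}}]
An element $b\in B(x)$ is \emph{$\cD_x$-stable imaginary} if $\Gup(b)$ is not frozen and $D(x\la,\la)\,\eta_x^{-1}(\Gup(b))\eqq\Gup(b)$ for some $\la\in\mathsf P_+$.
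\end{definition}

This definition does not itself say that $\Gup(b)$ is imaginary. We prove both properties.

\section{Involutions and imaginary elements}\label{Sec: main}

For $H\subset I$, let $W_H=\ang{s_i\mid i\in H}$, and let $U_H$ be the subalgebra generated by $e_i,f_i,t_i^{\pm1}$ for $i\in H$. For weights $\la$ and $\mu$, write $\la\equiv_H\mu$ if $\ang{h_i,\la-\mu}=0$ for all $i\in H$. In that case $W_H$ fixes $\la-\mu$, so the relation $\equiv_H$ is preserved by $W_H$.

\subsection{Lusztig's involution}
In this subsection, we fix $\La\in\mathsf P_+$, $H\subset I$ and $w\in W_H$ such that
\begin{equation}\label{Eq: opposite}
w\La\equiv_H-\La .
\end{equation}
The irreducible $U_H$-module $V_H:=U_H\su_\La$ is the sum of the weight spaces of $V(\La)$ with weights in $\La-\sum_{i\in H}\Z_{\ge0}\al_i$. Its global bases and its crystal $B_H(\La)$ are the corresponding parts of those of $V(\La)$.

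\begin{lemma}\label{Lem: omega}
There is a linear involution $\omega$ of $V_H$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\omega\su_\La=\su_{w\La}$ and $\omega f_i=e_i\omega$ for $i\in H$. Thus $\omega$ sends weight $\mu$ to weight $\La+w\La-\mu$.
\item The map $\omega$ permutes the lower and the upper global basis of $V_H$ through one and the same involution $\omega$ of $B_H(\La)$, and $\omega\tf_i=\te_i\omega$ for $i\in H$.
\item For $\xi\in V_H$ and $y\in U^-$, we have
\[
(\su_{w\La},y\xi)_\La=(\omega\xi,y^*\su_\La)_\La,
\qquad\text{that is,}\qquad
D_{\su_{w\La},\xi}=(D_{\omega\xi,\su_\La})^* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq: opposite}, $\su_{w\La}$ is a lowest weight vector of $V_H$. So $V_H$ is finite-dimensional, and the connected components of $H$ that act nontrivially on it are of finite type. Twist $V_H$ by the automorphism $e_i\leftrightarrow f_i$, $t_i\mapsto t_i^{-1}$ of $U_H$. By \eqref{Eq: opposite} again, the twisted module has the same highest weight as $V_H$. Lusztig's result \cite[Proposition 21.1.2]{Lus93} says that, in finite type, a simple module and such a twist of a simple module with the same highest weight admit an isomorphism that matches their lower global bases. Let $\omega$ be this isomorphism. It satisfies (i), and $\omega^2$ is a module endomorphism fixing $\su_\La$, so $\omega^2=\mathrm{id}$.

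The form $(\omega\,\cdot\,,\omega\,\cdot\,)_\La$ on $V_H$ has the defining properties of $(\ ,\ )_\La$. Hence $\omega$ is an isometry, and it permutes the two dual bases in the same way. Since $\omega$ reverses the $i$-strings for $i\in H$, it exchanges $\te_i$ and $\tf_i$. This proves (ii).

For (iii), we may take $y=f_{i_1}\cdots f_{i_r}$. If some $i_p\notin H$, both sides vanish for weight reasons. Otherwise
\[
(\su_{w\La},y\xi)_\La=(e_{i_r}\cdots e_{i_1}\omega\su_\La,\xi)_\La
=(\omega(y^*\su_\La),\xi)_\La=(y^*\su_\La,\omega\xi)_\La .\qedhere
\]
\end{proof}

\begin{prop}\label{Prop: fixed}
Let $b\in B_H(\La)$ satisfy $\omega b=b$ and $*b=b$. Set $X:=\Gup(b)$, $\beta:=-\wt X$ and $N:=D(w\La,\La)$, and let $x\in W$ satisfy $x\La=w\La$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $b\in B(x)$ and $\eta_x^{\pm1}(X)\eqq N^{-1}X$.
\item We have $(N,\,q^{(\beta,\beta)/2}X^2)_\infty\in1+q\A$.
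\item If $2\ep_j^*(b)>\ang{h_j,\La}$ for some $j\in I$, then $X$ is imaginary and $b$ is $\cD_x$-stable imaginary.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\xi:=\Gup_\La(b)$. Then $\omega\xi=\xi$ and $X=D_{\xi,\su_\La}$, so Lemma \ref{Lem: omega}\,(iii) gives
\[
D_{\su_{x\La},\xi}=X^*=X .
\]
By Theorem \ref{Thm: KO}, we obtain $X\in A_q(\n(x))$ and $\eta_x(X)\eqq N^{-1}X$. The same theorem, applied to the vector $\su_{x\La}$, gives $\eta_x(N)\eqq N^{-1}$. Therefore $\eta_x(N^{-1}X)\eqq X$.

(ii) Now let $X$ act on $V(\La)$, and put $\xi':=X\su_\La\in V_H$. By the definition of $N$ and Lemma \ref{Lem: omega}\,(iii),
\[
(N,X^2)_\infty=(\su_{w\La},X\xi')_\La=(\omega\xi',X^*\su_\La)_\La=(\omega\xi',\xi')_\La .
\]
By \ref{G2}, the vector $\xi'$ lies in $\Glow_\La(b)+\sum_cq\A\,\Glow_\La(c)$, where $c$ runs over the elements of $B(\La)$ of weight $\mu:=\La-\beta$. Since $\omega$ permutes these elements and fixes $b$, the vector $\omega\xi'$ lies in the same set. Thus $q^{d(\mu)}(\omega\xi',\xi')_\La\in1+q\A$ by \eqref{Eq: orth}.

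It remains to compute $d(\mu)$. From $\omega b=b$ we get $2\mu=\La+w\La$, and so $2\beta=\La-w\La$. Hence $(\mu,\beta)=0$, and $\La=\mu+\beta$ gives $d(\mu)=(\beta,\beta)/2$.

(iii) Suppose that $X$ is real. By \ref{G4}, $q^{(\beta,\beta)/2}X^2$ belongs to the upper global basis. By (ii) and \ref{G2}, it must be $N$. Put $k:=\ep_j^*(b)$. By \eqref{Eq: Leibniz} and \ref{G3}, $(\partial_j^*)^{2k}(X^2)$ is a nonzero multiple of $((\partial_j^*)^kX)^2$, and so it is nonzero. But $(\partial_j^*)^{2k}N=0$ by \eqref{Eq: bound}, since $2k>\ang{h_j,\La}$. This contradiction shows that $X$ is imaginary. In particular $X$ is not frozen, and (i) completes the proof.
\end{proof}

\subsection{The main theorem}
Call $J\subset I$ \emph{orthogonal} if $(\al_j,\al_{j'})=0$ for all distinct $j,j'\in J$. Given such a set and $\La\in\mathsf P_+$, we write
\[
k_j:=\ang{h_j,\La},\qquad z:=\prod_{j\in J}s_j,\qquad
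\te_J:=\prod_{j\in J}\te_j^{\,k_j},\qquad \partial_J:=\prod_{j\in J}\partial_j^{(k_j)} .
\]
The operators $\tf_J$, $\te_J^*$, $\tf_J^*$ and $\partial_J^*$ are defined in the same way. In each product the factors commute.

\begin{lemma}\label{Lem: commute}
Let $c\in B(\La)$ satisfy $\ep_j(c)\le k_j$ for all $j\in J$. Then, in $B(\infty)\sqcup\{0\}$,
\[
\partial_J^*\Gup(c)=\Gup(\te_J^*c)\qquad\text{and}\qquad\te_J\te_J^*c=\te_J^*\te_Jc .
\]
\end{lemma}

\begin{proof}
The operators $\partial_j$ and $\partial_j^*$ $(j\in J)$ all commute with each other, since they are adjoint to left and right multiplications by the commuting elements $f_j$. By the assumption and \eqref{Eq: bound}, $\Gup(c)$ is killed by every $\partial_j^{k_j+1}$ and every $(\partial_j^*)^{k_j+1}$. So is its image under any product of these commuting operators. We may therefore apply \ref{G3} to the factors of $\partial_J\partial_J^*$ one after another, in any order. This gives the first identity, and it shows that
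\[
\Gup(\te_J\te_J^*c)=\partial_J\partial_J^*\Gup(c)=\Gup(\te_J^*\te_Jc).\qedhere
\]
\end{proof}

For $u\in W$ with $\ang{h_j,u\La}\ge0$ for all $j\in J$, we have $\ep_j(b_{u\La})=0$ for all $j\in J$. In this case Lemma \ref{Lem: commute} and \eqref{Eq: D} give
\begin{equation}\label{Eq: minor}
\Gup(\te_J^*b_{u\La})=\partial_J^*D(u\La,\La)=D(u\La,z\La).
\end{equation}

\begin{theorem}\label{Thm: main}
Let $\La\in\mathsf P_+$, $J\subset H\subset I$ and $u,w\in W_H$. Assume that
\begin{enumerate}[label=\rm(\alph*)]
\item $J$ is orthogonal, and $k_j>0$ for some $j\in J$;
\item $w\La\equiv_H-\La$;
\item $uw\La=zu\La$, and $\ang{h_j,u\La}=2k_j$ for all $j\in J$;
\item $b_0:=\te_J^*b_{u\La}$ is nonzero, and $*b_0=b_0$.
\end{enumerate}
Then $b:=\tf_Jb_{u\La}\in B(\La)$ is $\cD_x$-stable imaginary for every $x\in W$ with $x\La=w\La$, and $\Gup(b)$ is imaginary.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{Prop: fixed}\,(iii). By (c), for each $j\in J$ the $j$-string through $b_{u\La}$ starts at $b_{u\La}$ and has length $2k_j$. As $J$ is orthogonal, it follows that
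\[
b\in B_H(\La),\qquad\ep_j(b)=k_j\quad(j\in J),\qquad\te_Jb=b_{u\La},\qquad\tf_Jb=b_{zu\La} .
\]

By (b), $u$ fixes $\La+w\La$. So $\omega b_{u\La}$ has weight $\La+w\La-u\La=uw\La=zu\La$, that is, $\omega b_{u\La}=b_{zu\La}$. Hence
\[
\omega b=\te_J\,\omega b_{u\La}=\te_Jb_{zu\La}=b .
\]

By Lemma \ref{Lem: commute} and (d), we have $\te_J\te_J^*b=\te_J^*\te_Jb=b_0\ne0$. Thus, in $B(\infty)$,
\[
b=\tf_J^*\tf_Jb_0=\tf_J\tf_J^*b_0 .
\]
Since $*b_0=b_0$, the involution $*$ exchanges these two expressions. Hence $*b=b$.

Finally, $*b=b$ gives $\ep_j^*(b)=\ep_j(b)=k_j$ for $j\in J$. If $k_j>0$, then $2\ep_j^*(b)>\ang{h_j,\La}$.
\end{proof}

\begin{remark}\label{Rem: compare}
Theorem \ref{Thm: main} contains \cite[Theorem 5.4]{LP26}. The hypotheses there are that $J$ is orthogonal, that (c) holds, that $*b_0=b_0$, and that
\begin{enumerate}[label=\rm(\arabic*)]
\item $\supp(u)\subset\supp(w)$ and $\La+w\La\in\sum_{i\notin\supp(w)}\Z\La_i$;
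\item $us_j<u$ for all $j\in J$;
\item $zu\La$ is $u^{-1}$-dominant.
\end{enumerate}
Here $\supp(w)$ is the set of indices in a reduced word of $w$. Take $H=\supp(w)$. Then (1) gives $u,w\in W_H$ and (b). By (2), we have $J\subset H$ and $u=u'z$ with $\ell(u)=\ell(u')+|J|$. So $\su_{u\La}\in U^-\su_{z\La}$, and $b_0\ne0$ by \eqref{Eq: minor}. Condition (3) is not needed.

The requirement that some $k_j$ be positive is left implicit in \cite{LP26}, and it cannot be omitted. If all $k_j$ vanish, then (c) gives $w\La=\La$, and (b) gives $\La\equiv_H0$. In that case $b=\one$, which is frozen.
\end{remark}

The next corollary involves only weights. It contains \cite[Corollary 5.5\,(i)]{LP26}, where it is also assumed that $v=v^{-1}$ and that $\ell(zvzvz)=2\ell(v)+3|J|$.

\begin{corollary}\label{Cor: weights}
Let $J\subset I$ be orthogonal, and let $K\subset I\setminus J$ and $H:=J\cup K$. Let $\La=\sum_{j\in J}k_j\La_j$ be nonzero and dominant, and set $\zeta:=\sum_{j\in J}k_j\al_j$. Assume that $v\in W_K$ satisfies
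\[
vz\La\equiv_H\zeta .
\]
Then $b:=\tf_Jb_{vz\La}$ is $\cD_x$-stable imaginary for every $x\in W$ with $x\La=zv^{-1}zvz\La$, and $\Gup(b)$ is imaginary.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Thm: main} to $u:=vz$ and $w:=u^{-1}zu$. Condition (a) is assumed, and (c) holds because $\ang{h_j,\zeta}=2k_j$ for $j\in J$. Applying $u^{-1}$ to
$zu\La\equiv_Hz\zeta=-\zeta\equiv_H-u\La$ gives (b).

For (d), note that $z\La=\La-\zeta\equiv_K-\zeta$, and that $\ang{h_i,-\zeta}\ge0$ for $i\in K$. Choose $\la\in\mathsf P_+$ with $\la\equiv_K-\zeta$. Then $v\la\equiv_Kvz\La\equiv_K-\la$. The vectors $\su_{z\La}\in V(\La)$ and $\su_\la\in V(\la)$ generate irreducible $U_K$-modules with the same highest weight. The isomorphism $\su_{z\La}\mapsto\su_\la$ between them preserves the forms and sends $\su_{vz\La}$ to $\su_{v\la}$. Hence, by \eqref{Eq: minor},
\[
\Gup(b_0)=D(vz\La,z\La)=D(v\la,\la)\ne0 .
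\]
This element is $*$-invariant by Lemma \ref{Lem: omega}\,(iii), applied to $(\la,K,v)$ in place of $(\La,H,w)$ and to $\xi=\su_\la$.
\end{proof}

\section{Families for finite types}\label{Sec: finite}

In this section, $\g$ is of finite type. We keep the notation of Corollary \ref{Cor: weights}, with $K=I\setminus J$. Let $w_0$ and $w_K$ be the longest elements of $W$ and $W_K$. The map $-w_K$ permutes the simple roots indexed by $K$, and we regard it as a permutation of $K$.

\begin{lemma}\label{Lem: test}
Assume that
\begin{enumerate}[label=\rm(\alph*)]
\item for each $j\in J$, the coefficient of $\al_j$ in $\La$ is $2k_j$;
\item the function $i\mapsto\ang{h_i,\zeta}$ on $K$ is invariant under $-w_K$.
\end{enumerate}
Then $w_Kz\La=\zeta$.
\end{lemma}

\begin{proof}
By (a), $\delta:=\La-2\zeta$ lies in the span of the $\al_i$ with $i\in K$. An element of this span is determined by its pairings with the $h_i$, $i\in K$, and $\ang{h_i,\delta}=-2\ang{h_i,\zeta}$ for such $i$. So (b) gives $w_K\delta=-\delta$. Since $w_K\La=\La$, the element $w_K$ sends $z\La=(\La+\delta)/2$ to $(\La-\delta)/2=\zeta$.
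\end{proof}

For $c\in B(\infty)$ and $m\in\Z_{>0}$, the \emph{multiple} $c^{[m]}$ is the element whose PBW datum is $m$ times that of $c$. It does not depend on the reduced word of $w_0$, because the piecewise-linear transition maps between PBW data are homogeneous. For each $i$ there is a reduced word for which $\tf_i$ adds $1$ to one fixed coordinate of the PBW datum (see \cite{BZ01} for both facts). Therefore
\begin{equation}\label{Eq: multiple}
(\tf_ic)^{[m]}=\tf_i^{\,m}\,c^{[m]} .
\end{equation}

The weights in the following table are exactly those of \cite[Proposition 6.1]{LP26}. The numbering is Bourbaki's, except that $\al_1$ is long in type $G_2$. In each row, $J$ is the set of indices occurring in $\La$. The third column gives the coefficients of $\La$ in the simple roots.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l|l|l}
\text{type}&\La&\text{coefficients}&\text{type of }K\\\hline
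A_5&\La_1+2\La_3+\La_5&(2,3,4,3,2)&A_1\times A_1\\
A_n\ (n\ge5)&\La_2+\La_{n-1}&(1,2,\dots,2,1)&A_1\times A_{n-4}\times A_1\\
B_3&\La_1+2\La_3&(2,3,4)&A_1\\
B_n\ (n\ge3)&\La_2&(1,2,\dots,2)&A_1\times B_{n-2}\\
C_3&\La_1+\La_3&(2,3,2)&A_1\\
C_n\ (n\ge3)&\La_2&(1,2,\dots,2,1)&A_1\times C_{n-2}\\
D_4&\La_1+\La_3+\La_4&(2,3,2,2)&A_1\\
D_n\ (n\ge4)&\La_2&(1,2,\dots,2,1,1)&A_1\times D_{n-2}\\
E_6&\La_1+\La_6&(2,2,3,4,3,2)&D_4\\
E_6&\La_2&(1,2,2,3,2,1)&A_5\\
E_7&\La_1&(2,2,3,4,3,2,1)&D_6\\
E_8&\La_8&(2,3,4,6,5,4,3,2)&E_7\\
F_4&\La_1&(2,3,4,2)&C_3\\
F_4&\La_4&(1,2,3,2)&B_3\\
G_2&\La_1&(2,3)&A_1\\
G_2&\La_2&(1,2)&A_1
\end{array}
\]

\begin{prop}\label{Prop: families}
Let $\La$ be a weight in the table. Then $\zeta=w_Kz\La$. Set $b:=\tf_Jb_\zeta\in B(\La)$. For every $m\in\Z_{>0}$, the element $b^{[m]}$ is $\cD_x$-stable imaginary for all $x\in W$ with $x\La=-\La$, in particular for $x=w_0$, and $\Gup(b^{[m]})$ is imaginary.
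\end{prop}

\begin{proof}
In each row $J$ is orthogonal, and condition (a) of Lemma \ref{Lem: test} is read off from the third column. The permutation $-w_K$ is trivial except possibly in three rows, where (b) holds for the following reasons.
\begin{itemize}
\item In the row $A_n$, it reverses the chain $3,\dots,n-2$, to whose ends $2$ and $n-1$ are attached.
\item In the row $D_n$ with $n$ odd, it exchanges $n-1$ and $n$, neither of which is adjacent to $2$.
\item In the row $(E_6,\La_2)$, it reverses a chain to whose middle node $2$ is attached.
\end{itemize}
Thus $w_Kz\La=\zeta$, and so $w_Kz(m\La)=m\zeta$. Corollary \ref{Cor: weights} applies to $m\La$ with $v=w_K$ and $H=I$. Here $zv^{-1}zvz\La=-\La$, and hence also $w_0\La=-\La$.

It remains to see that the element given by the corollary is $b^{[m]}$. For a reduced expression $w_Kz=s_{i_1}\cdots s_{i_r}$, we have
\[
b=\prod_{j\in J}\tf_j^{\,k_j}\cdot\tf_{i_1}^{\,a_1}\cdots\tf_{i_r}^{\,a_r}\one,
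\qquad a_p=\ang{h_{i_p},s_{i_{p+1}}\cdots s_{i_r}\La}.
\]
Replacing $\La$ by $m\La$ multiplies every exponent by $m$, which produces $b^{[m]}$ by \eqref{Eq: multiple}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item For each row, Lee and Park record a particular word $v\in W_K$ with $vz\La=\zeta$. Their element $\tf_Jb_{vz\La}$ depends only on this weight, so Proposition \ref{Prop: families} gives precisely their families. The words and their lengths play no role here.

\item The hypothesis of Corollary \ref{Cor: weights} involves only the subdiagram $H$. Hence these families remain stable imaginary in every symmetrizable $\g$ whose diagram contains the one in the table. This contains \cite[Theorem 6.2]{LP26}.

\item For symmetric quiver Hecke algebras over a field of characteristic $0$, the self-dual simple modules correspond to the upper global basis \cite{VV11,R12}. So the families of type $ADE$ give imaginary simple modules. These are the input for the application to quantum affine algebras in \cite[Section 8]{LP26}.
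\end{enumerate}
\end{remark}

\end{document}
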